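\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Generic hyperplane section of curves and \\
a sharp Halphen-type bound on the regularity \\
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We bound the degree of a projective curve from below in terms of the index
of regularity $m$ of its generic hyperplane section and the least degree
of a curve through that section. The bound holds in every characteristic
and every projective space once $m$ exceeds an absolute constant, and it is
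attained throughout the analogue of Halphen's range. We apply it to
arithmetically Cohen-Macaulay and Buchsbaum varieties.

\medskip\noindent
{\it 2020 Mathematics Subject Classification.
Primary 14N05; Secondary 13D40, 14H50, 14M05}
\end{abstract}

\section{Introduction}

Our aim is to determine how large the regularity of a generic hyperplane
section of a curve can be when the section lies on no curve of degree less
than a given number.

The Castelnuovo-Mumford regularity $\reg(X)$ of a projective scheme $X$ is
the least $t$ with ${\rm H}^i({\cal I}_X(t-i))=0$ for all $i\ge1$. For a
finite scheme $S$, the index of regularity $i(S)=\reg(S)-1$ is the least
degree in which $S$ imposes independent conditions on forms.

Let $K$ be an algebraically closed field of any characteristic, let
$N\ge2$, and let $S\subset\PP^N$ be a generic hyperplane section of a
nondegenerate integral curve $C\subset\PP^{N+1}_K$ of degree $d$. We write
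$s(S)$ for the least degree of an integral curve containing $S$. Thus
$s(S)\ge N$, with equality exactly when $S$ lies on a rational normal
curve.

One always has $i(S)\le\lceil(d-1)/N\rceil$, see \cite{B}. Ballico and
Miyazaki \cite[Theorem 2.3]{BM} proved that equality forces $s(S)=N$ when
$d\ge\max\{N^2+2N+2,25\}$. For points in uniform position this goes back to
\cite{TV,N}. Miyazaki \cite{M1,M2} treated the next extremal case, and Lee
and Park \cite{LP} treated finite schemes of nearly maximal regularity in
characteristic zero. These results concern rational or elliptic normal
curves. For curves of any degree in the plane, the sharp bound is due to
Gruson, Peskine and Ellia \cite{GP,EP}. In higher dimension there are
bounds on the genus and the speciality of complex curves of large degree
\cite{CCD,DF}. Curves of low degree through arbitrary Cayley-Bacharach sets
are found in \cite{P,Ba,HKM}, in ranges which do not grow with $N$.

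In Section~2 we put
\[
\varphi(s,m)=\sum_{j=0}^{m}\min\{\,s,\ j(N-1)+1,\ (m-j)(N-1)+1\,\}
\]
and prove in Theorem~\ref{main} that
\[
d\ \ge\ \varphi(s(S),\,i(S))\qquad\text{whenever } i(S)\ge10^6 .
\]
No relation among $d$, $N$ and $s(S)$ is assumed, and $S$ need not be in
uniform position. For all $K$, $N$ and $m\ge3$, equality occurs for every
$s$ with $N\le s\le\lfloor m/2\rfloor(N-1)+1$, see
Proposition~\ref{sharp}. For larger $s$ the function $\varphi(s,m)$ keeps
the constant value
\[
\varphi(m)=(N-1)\lfloor m^2/4\rfloor+m+1 .
\]

The value $\varphi(N,m)=(m-1)N+2$ gives the bound of \cite{B}. The value
$\varphi(N+1,m)=(m-1)(N+1)$ gives the theorem of \cite{BM} for all but
finitely many pairs $(N,d)$. These two cases concern $d$ close to $Nm$,
whereas Theorem~\ref{main} produces a curve through $S$ for all
$d<\varphi(m)$, which is about $(N-1)m^2/4$. The constant $10^6$ does not
depend on $N$. Hence sections of maximal regularity are now described once
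$d$ exceeds a linear function of $N$, see Corollary~\ref{cor}, where we also
remove the number $25$ from \cite{BM}.

Some hypothesis on $i(S)$ is necessary. A smooth complete intersection of
four quadrics in $\PP^5$ has $d=16$, $i(S)=4$ and $s(S)=8$, while
$\varphi(8,4)=17$. We have not optimized the constant, and for $N\ge3$ we
leave open whether the inequality holds for $5\le i(S)<10^6$.

The key step is Lemma~\ref{separator}, which bounds $i(S)$ by the degrees of
only $O(\log(d/N))$ equations of $S$ in place of $N$ equations. Its proof
borrows a pigeonhole argument from Chang's covering lemma \cite{Ch}, the
differentiation of a generic relation from the Grauert-M\"ulich theorem,
the construction of commuting operators from the flat extension theorem
\cite{CF}, and the classical Bezoutian determinant. The linear Kneser
theorem of Hou, Leung and Xiang \cite{HLX} takes the place of uniform
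position.

In Section~3 we deduce the corresponding bounds for arithmetically
Cohen-Macaulay and Buchsbaum varieties, see Theorem~\ref{varieties}.

\section{Regularity of a Generic Hyperplane Section and Curves of Low
Degree}

Let $F$ be the perfect closure of the function field of the dual space of
$\PP^{N+1}_K$. We regard the generic hyperplane section as a closed point
$S=\Spec L$ of $\PP^N_F$, and also as a set of $d$ points over $\bar F$,
which span $\PP^N$. The number $s(S)$ is computed over $\bar F$. By
constructibility, $i(S)$ and $s(S)$ agree with their values for a general
hyperplane over $K$.

The Galois group is doubly transitive on $S$, see \cite[Lemma 2.2]{Ka}.
Hence $L/F$ has no intermediate field. Moreover,
\begin{equation}\label{index}
\text{a subgroup of index less than $d$ is transitive on $S$.}
\end{equation}
Indeed, the permutation character is $1+\chi$ with $\chi$ irreducible, and
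both $1$ and $\chi$ occur in the action on the cosets of an intransitive
subgroup. These facts persist under purely transcendental extensions of
$F$.

For subspaces $A,A'$ of an algebra, $AA'$ denotes the span of the products.
Let $V\subset L$ be spanned by $1,x_1/x_0,\dots,x_N/x_0$. The Hilbert
function of $S$ is $H(t)=\dim V^t$, and $m=i(S)$ is the least $t$ with
$V^t=L$. Fix a nonzero linear form $\lambda$ on $L$ vanishing on $V^{m-1}$.
The pairing $\lambda(xy)$ is nondegenerate, so
\begin{equation}\label{dual}
H(i)+H(j)\le d\qquad\text{if } i+j\le m-1 .
\end{equation}
Put $c_s(t)=\sum_{j=0}^t\min\{s,\,j(N-1)+1\}$ and $T=\lfloor m/2\rfloor$.
Then
\[
\varphi(s,m)=c_s(T)+c_s(m-1-T),\qquad \varphi(m)=\varphi(\infty,m).
\]
Let $B_t$ be the intersection of all hypersurfaces of degree $t$ containing
$S$, and let $b(t)$ be its dimension at a point of $S$. Put
$t_n=\min\{t\ge0\mid b(t)<n\}$, so that $t_1\ge t_2\ge\cdots$.

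\medskip

We use two known inequalities. Let $E/F_1$ be a finite separable extension.
By \cite{HLX}, nonzero subspaces of $E$ satisfy
$\dim AA'\ge\dim A+\dim A'-\dim M$, where the stabilizer
$M=\{x\mid xAA'\subset AA'\}$ is a subfield. If now $M$ is the stabilizer of
a product $A_1\cdots A_k$, repeated application over $M$ gives
\begin{equation}\label{kneser}
\dim A_1\cdots A_k\ \ge\ [M:F_1]\Bigl(1+\sum_i(\dim_M MA_i-1)\Bigr).
\end{equation}
Next let $Y\subset\PP^N$ be geometrically reduced of pure dimension
$n\ge1$, and let $\Gamma$ be its generic linear section of codimension $n$.
Cutting by one hyperplane at a time gives
\begin{equation}\label{cast}
H_Y(t)\ \ge\ \sum_{j=0}^t\binom{t-j+n-1}{n-1}H_\Gamma(j).
\end{equation}
If $Y$ is geometrically integral and nondegenerate, then
$H_\Gamma(j)\ge\min\{\deg Y,\,j(N-n)+1\}$ by (\ref{kneser}) and double
transitivity.

The first lemma deals with varieties which need not be geometrically
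irreducible. It applies to the union of the conjugates of any integral
subvariety of $B_t$ of positive dimension through a point of $S$.

\begin{lem}\label{growth}
Let $1\le t<m$, and let $Y$ be an integral $F$-variety of dimension $n\ge1$
with $S\subset Y\subset B_t$.
\begin{itemize}
\item[(a)] $H(t)\ge(N+1)\,t^n/(n+1)!$.
\item[(b)] If $n=2$ and $t\ge12$, then
$H(t)\ge\min\{\deg Y,2N\}\,(t-11)^2/2$.
\item[(c)] If $n=1$ and no geometric component of $Y$ contains $S$, then
$H(j)\ge c_\infty(j)$ for all $j\le t$.
\end{itemize}
\end{lem}

\begin{proof}
We have $H_Y(j)=H(j)<d$ for $j\le t$. The generic linear section of $Y$ is
a closed point $\Gamma=\Spec E$, separable over a purely transcendental
extension $F_1$ of $F$. Let $A\subset E$ be spanned by the $x_i/x_0$.

Let $Y'$ be a union of geometric components of $Y$ which spans $\PP^N$. We
claim that
\begin{equation}\label{span}
H_{\Gamma\cap Y'}(1)\ge(N+1)/(n+1).
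\end{equation}
Take $n+1$ generic linear forms. Each $n$ of them cut out a generic section
of $Y'$. A linear form vanishing on this section is, on every component of
$Y'$, a combination of those $n$ forms. So a linear form vanishing on all
$n+1$ sections vanishes on $Y'$, and is zero. This proves (\ref{span}), and
(a) follows from (\ref{cast}).

Now let $F_1\subset M\subsetneq E$ be a subfield with $[M:F_1]<d$. It
corresponds to a block $\Gamma'\subset\Gamma$ with at least two points, and
$\dim_MMA=H_{\Gamma'}(1)$. Let $Y_1,Y_2$ be geometric components of $Y$,
possibly equal. The geometric monodromy group is transitive on the pairs of
distinct points in $(\Gamma\cap Y_1)\times(\Gamma\cap Y_2)$, because the
incidence variety of such pairs is irreducible. It follows that
$\Gamma'=\Gamma\cap Y'$ for a union $Y'$ of components. Every component
meets $S$, so $S\subset Y'$ by (\ref{index}). Therefore
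\begin{equation}\label{block}
\dim_MMA\ \ge\ \max\{2,\ (N+1)/(n+1)\}.
\end{equation}

For (b), let $M$ be the stabilizer of $A^{12}$. Then
$[M:F_1]\le H_\Gamma(12)<d$. If $M=E$, then $H_\Gamma(12)=\deg Y$.
Otherwise (\ref{kneser}) and (\ref{block}) give
$H_\Gamma(12)\ge12\max\{1,(N-2)/3\}\ge2N$. Now apply (\ref{cast}).

For (c), let $l$ be the generic form defining $\Gamma$. Let $A'$ be the
space of ratios $v/l$, where $v$ is a linear form vanishing on $\Gamma$.
Then $1\in A'$ and $\dim A+\dim A'=N+1$. The space $A'$ lies in the field
$E_0={\rm H}^0(Y_{F_1},\OO)$, which embeds both in $E$ and in
$L\otimes_FF_1$. Filtering the forms of degree $j$ by their order along
$\Gamma$, we get $H(j)\ge\sum_{i=0}^j\dim A'^iA^{j-i}$. It is enough to
show that
\[
\dim A'^iA^{j-i}\ \ge\ 1+i(\dim A'-1)+(j-i)(\dim A-1),
\]
since the right sides add up to $j+1+(N-1)\binom{j+1}2=c_\infty(j)$.

Let $M$ be the stabilizer of this product, so that $[M:F_1]<d$. If $M=F_1$,
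the inequality is (\ref{kneser}). If $M=E$, then by (\ref{index}) the
component through a point of $\Gamma$ contains $S$, which is excluded. In
the remaining case (\ref{block}) gives
\[
[M:F_1](\dim_MMA-1)\ge N-1\ge\dim A-1 .
\]
Also $L\otimes_FM$ is a field by (\ref{index}). Hence so is
$E_0\otimes_{F_1}M$, and $\dim_MMA'=\dim A'$. Again (\ref{kneser}) gives the
inequality.
\end{proof}

\begin{lem}\label{curve}
Let $2\le\mu\le m$ and $t=\lfloor\mu/2\rfloor$. If $d<\varphi(\mu)$ and
$b(t)\ge1$, then $b(t)=1$, and $B_t$ has a one-dimensional geometric
component $D\supset S$ with $d\ge\varphi(\deg D,\mu)$.
\end{lem}

\begin{proof}
Let $D\subset B_t$ be any integral curve over $\bar F$ through a point of
$S$. By (\ref{dual}) we have $H(t)+H(\mu-1-t)\le d<\varphi(\mu)$. So
Lemma~\ref{growth}(c) shows that a conjugate of $D$, and hence $D$ itself,
contains $S$. Then (\ref{cast}) gives $H(j)\ge c_{\deg D}(j)$ for $j\le t$,
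whence $d\ge\varphi(\deg D,\mu)$. In particular $\deg D\le t(N-1)$. As this
holds for every such $D$, we have $b(t)=1$.
\end{proof}

It remains to show that the points of $S$ are not isolated in $B_T$. The
next two lemmas are the main tools for this.

\begin{lem}\label{conductor}
Let $a$ be an integer with $2^a(N+1)>2d$. Let $u_1,\dots,u_{2a}$ be
elements of $V$ with independent indeterminate coefficients, and adjoin
these to $F$. Let $U$ be the span of $1,u_1,\dots,u_{2a}$. Then there is a
nonzero $g\in V^a$ with
\[
gV^{a+1}\subset U^{a+1}V^a .
\]
\end{lem}

\begin{proof}
For $v$ in the original space $V$, let $\partial_{i,v}$ be the derivation
in the coefficients of $u_i$ which sends $u_i$ to $v$. It preserves every
subspace of $L$ which is defined without these coefficients, in particular
every $V^j$. Write $u_J=\prod_{i\in J}u_i$.

Let $U_0$ be the span of $1,u_1,\dots,u_a$, and put
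\[
V'=\{f\in V\mid fV^a\subset U_0V^a\}.
\]
We claim that a complement $V''$ of $V'$ in $V$ has dimension at most
$d/2^a$. If not, there is a nontrivial relation $\sum f_Ju_J=0$ with
$f_J\in V''$, where $J$ runs over the subsets of $\{1,\dots,a\}$. Choose $I$
of maximal cardinality $n$ with $f_I\ne0$, and apply
$\prod_{i\in I}\partial_{i,v_i}$ for arbitrary $v_i$. One of the resulting
terms is $f_I\prod_{i\in I}v_i$. Every other term is a product of at most
$n$ elements of $V$, or of $n$ such elements and some $u_i$ with $i\le a$.
Thus $f_IV^n\subset U_0V^n$, so $f_I\in V'$, a contradiction.

It follows that $2^a\dim V'>d$. Put $X_0=V'$ and
$X_i=X_{i-1}+u_{a+i}X_{i-1}$. For some $i\le a$ this sum is not direct, so
$gu_{a+i}=g'$ with $g,g'\in X_{i-1}\subset V^a$ and $g\ne0$. Applying
$\partial_{a+i,v}$, we get $gv\in X_i$. Hence $gV\subset U^aV'$, and
$gV^{a+1}\subset U^aV'V^a\subset U^{a+1}V^a$.
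\end{proof}

\begin{lem}\label{separator}
{\rm(a)} $m\le t_1+\dots+t_N-N$.

{\rm(b)} If $2^a(N+1)>2d$, then $m\le t_1+\dots+t_{2a}+2a(4a+1)$.
\end{lem}

\begin{proof}
For (a), let $r=N$ and let $u_1,\dots,u_r$ be the affine coordinates. For
(b), let $r=2a$ and take $u_1,\dots,u_r$ and $g$ from
Lemma~\ref{conductor}. As $L$ is a field, $g$ vanishes at no point of $S$.

Extend scalars to an algebraically closed field $\Omega$, and fix $P\in S$.
Subtracting constants, we may assume that all $u_i$ vanish at $P$. They have
no other common zero on $S$. Let $I_t$ be the space of polynomials of degree
at most $t$ vanishing on $S$. Put $R=\Omega[[y_1,\dots,y_r]]$, and in the
ring of $R$-valued functions on $S$ consider the $R$-modules
\[
V_R^j=V^j\otimes R,\qquad Z_j=\sum_{i=1}^r(u_i-y_i)V_R^{j-1}.
\]
Note that $Z_j\subset VZ_j\subset Z_{j+1}$. Evaluation at $P$ and $y=0$ is
a homomorphism $\varepsilon$ which vanishes on every $Z_j$.

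\medskip\noindent
{\it Step 1.} Suppose that $\psi_1,\dots,\psi_r$ is a system of parameters
of $R$, and that $\psi_ne\in Z_{k_n}$ for all $n$, where
$\varepsilon(e)\ne0$. We show that $m\le\sum(k_n-1)$.

Write $\psi_ne=\sum_ih_{ni}(u_i-y_i)$ with $h_{ni}\in V_R^{k_n-1}$, and put
$\Delta=\det(h_{ni})$. At a point $P'\ne P$ of $S$, some $u_i(P')-y_i$ is a
unit, so $\Delta(P')\in(\psi_1,\dots,\psi_r)$ by Cramer's rule. At $P$ the
element $e(P)$ is a unit and $\psi_ne(P)=-\sum_ih_{ni}(P)y_i$. Hence
$\Delta(P)$ generates the socle of $R/(\psi_1,\dots,\psi_r)$, see
\cite[(2.3.10)]{BH}. Apply to $\Delta$ a linear form on this quotient which
is nonzero on the socle. We obtain an element of $V^{\sum(k_n-1)}$ which
vanishes on $S\setminus\{P\}$ but not at $P$. All points of $S$ are
conjugate, so the assertion follows.

For (a), choose $G_n\in I_{t_n}$ forming a system of parameters at $P$.
Since $G_n(y)=G_n(y)-G_n(u)\in Z_{t_n}$, Step~1 applies with $e=1$. From now
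on we prove (b), and put $c=4a+2$.

\medskip\noindent
{\it Step 2.} We construct commuting operators. If $p$ is a polynomial of
degree at most $a+1$, then $(p(u)-p(y))V_R^a\subset Z_{2a+1}$. So by
Lemma~\ref{conductor} there are $R$-linear endomorphisms $\beta_v$ of
$V_R^a$, depending linearly on $v\in V$, with
\[
\beta_vx\equiv gvx\pmod{Z_{2a+1}} .
\]
Put ${\cal N}=\{x\in V_R^a\mid xV_R^a\subset Z_c\}$. As $1\in V^a$, we have
${\cal N}\subset Z_c$. For $x,x'\in V_R^a$,
\[
(\beta_vx)x'\equiv x(\beta_vx')\pmod{Z_{3a+1}},\qquad
\beta_v\beta_wx\equiv g^2vwx\pmod{Z_{3a+2}} .
\]
The first congruence shows that $\beta_v$ preserves $\cal N$. The second
shows that $\beta_v\beta_w-\beta_w\beta_v$ has its image in $\cal N$. So the
$\beta_v$ generate a finite commutative $R$-algebra acting on
$V_R^a/{\cal N}$. It is a product of complete local rings.

Since $\varepsilon\beta_v=g(P)v(P)\varepsilon$, there is one local summand
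$Q$ of $V_R^a/{\cal N}$ on which $\varepsilon$ is nonzero, and $\beta_1$ is
invertible on $Q$. We let the affine coordinate ring of $\PP^N$ act on $Q$
by $v*x=\beta_v\beta_1^{-1}x$. The operators $(v-v(P))*$ lie in the maximal
ideal, so the action extends to the completed local ring
$\widehat\OO$ of $\PP^N$ at $P$. Also
$(\beta_{u_i}-y_i\beta_1)x\in Z_{2a+1}\cap V_R^a\subset{\cal N}$, so $u_i$
acts as $y_i$.

\medskip\noindent
{\it Step 3.} Elements of $Q$ are well defined modulo $Z_c$. Writing
$x=\beta_1x'$, we find $v*x=\beta_vx'\equiv gvx'\equiv vx$ modulo
$Z_{c+1}$. By induction, $G*x\equiv Gx$ modulo $Z_{c+t}$ for every
polynomial $G$ of degree at most $t$. In particular
$I_t*Q\subset Z_{c+t}$.

The module $Q/(I_t*Q)$ is nonzero, because $\varepsilon$ factors through
it. Over $\widehat\OO$ it has dimension at most $b(t)$. It is finite over
$R$, which acts through $\widehat\OO$, so it has the same dimension over
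$R$. Its annihilator $\mathfrak a_t\subset R$ is therefore a proper ideal of
height at least $r-b(t)$. Thus $\mathfrak a_{t_n}$ has height at least
$r-n+1$, and we can choose $\psi_n\in\mathfrak a_{t_n}$, for
$n=r,\dots,1$ in turn, forming a system of parameters. Let $e\in V_R^a$
represent an element of $Q$ with $\varepsilon(e)\ne0$. Then
$\psi_ne\in Z_{c+t_n}$, and Step~1 gives (b).
\end{proof}

Near the threshold $\varphi(m)$, the set $S$ will lie on a surface of small
degree. We need the following estimates for such a surface.

\begin{lem}\label{surface}
Let $Y\subset\PP^N_F$ be a geometrically integral nondegenerate surface of
degree $\delta=N-1+\alpha$ with $\alpha\le N-2$, and let $X$ be its
normalization. For $j\ge0$ we have
\begin{itemize}
\item[(a)] $H_Y(j)\ge c_\infty(j)+\alpha\binom j2
=\delta\binom{j+1}2+j+1-\alpha j$;
\item[(b)] $h^0(\OO_X(j))\le H_Y(j)+\alpha j$ and $h^1(\OO_X(j))\le\alpha$;
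\item[(c)] $h^2(\OO_X(i))\le\delta\binom{j+1}2+(j+1)\alpha$ for
$i\ge-j-1$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) is (\ref{cast}), since $H_\Gamma(1)=N-1$ and $H_\Gamma(2)=\delta$.

Work over $\bar F$, and let $D\subset X$ be the inverse image of a general
hyperplane. It is irreducible, generically reduced and Cohen-Macaulay, hence
integral. Since $h^0(\OO_D(1))\ge N>\delta/2+1$, Clifford's theorem gives
$h^1(\OO_D(i))=0$ for $i\ge1$. By Riemann-Roch the arithmetic genus of $D$
is at most $\alpha$. For $i\ge0$ we have $h^0(\OO_D(i))\le i\delta+1$ and
$h^1(\OO_D(-i))\le i\delta+\alpha$. The sequences
\[
0\to\OO_X(i-1)\to\OO_X(i)\to\OO_D(i)\to0
\]
now give (c), and together with (a) they give the first half of (b). They
also give $h^2(\OO_X)=0$ and $h^1(\OO_X(j))\le h^1(\OO_X)$.

As $X$ is normal and $h^2(\OO_X)=0$, the scheme $\Pic^0X$ is an abelian
variety of dimension $h^1(\OO_X)$, see \cite[\S5]{Kl}. The kernel of
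$\Pic^0X\to\Pic^0D$ is finite. Otherwise it contains a line bundle of prime
order different from the characteristic. This defines a normal integral
\'etale cover of $X$ on which the inverse image of the ample divisor $D$ is
disconnected, which is impossible. So $h^1(\OO_X)\le\alpha$.
\end{proof}

\begin{thm}\label{main}
Let $S\subset\PP^N$, $N\ge2$, be a generic hyperplane section of a
nondegenerate integral curve of degree $d$ over an algebraically closed
field. If $m=i(S)\ge10^6$, then
\[
d\ \ge\ \sum_{j=0}^{m}\min\{\,s(S),\ j(N-1)+1,\ (m-j)(N-1)+1\,\}.
\]
More precisely, if $d<(N-1)\lfloor m^2/4\rfloor+m+1$, then $S$ lies on an
integral curve $D$ with $d\ge\varphi(\deg D,m)$, which is a component of the
intersection of the hypersurfaces of degree $\lfloor m/2\rfloor$ through
$S$.
\end{thm}

\begin{proof}
We may assume that $d<\varphi(m)$. By Lemma~\ref{curve} it suffices to show
that $b(T)\ge1$. Suppose on the contrary that $t_1\le T$.

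First we find a surface. We have $d<(N+1)m^2/4$, and $H(t)\le d/2$ for
$t<T$ by (\ref{dual}). So Lemma~\ref{growth}(a) gives
\[
t_n\le1+\bigl((n+1)!\,m^2/8\bigr)^{1/n}.
\]
Apply Lemma~\ref{separator}(b) with $a=\lfloor2\log_2m\rfloor$, and use
$t_n\le t_5$ for $n\ge5$. We find that $m-t_1-t_2$ is at most
\[
2+(3m^2)^{1/3}+(15m^2)^{1/4}
+4(\log_2m)\bigl((90m^2)^{1/5}+8\log_2m+2\bigr).
\]
This is less than $80000$ for $m=10^6$, and its ratio to $m$ decreases from
there on. Hence $t_2\ge0.42\,m$.

Choose an integral $F$-surface $Y$ with $S\subset Y\subset B_{t_2-1}$, and
put $\delta=\deg Y$. By Lemma~\ref{growth}(b),
\[
0.168\,m^2\min\{\delta,2N\}\le2H(t_2-1)\le d<0.251\,(N-1)m^2 .
\]
Therefore
\begin{equation}\label{small}
\delta<\tfrac32(N-1)\qquad\text{and}\qquad d>\delta T^2/2 .
\end{equation}
Since $\delta<d$, every geometric component of $Y$ contains $S$ by
(\ref{index}), and so has degree at least $N-1$. Thus $Y$ is geometrically
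integral. Write $\delta=N-1+\alpha$. Then $\alpha\le N-2$ and
$3\alpha<\delta$. Let $X$ be the normalization of $Y$.

\medskip

Next let $J$ be the part of degree $T$ of the ideal of $S$ in the
homogeneous coordinate ring of $Y$. We will prove that
\begin{equation}\label{J}
\dim J\le4\alpha m .
\end{equation}
As $b(T)=0$, we have $J\ne0$. For any nonzero $G_1\in J$ and general
$G_2\in J$, the points of $S$ are isolated zeros of $(G_1,G_2)$ on $Y$. They
have the same intersection multiplicity, which is $1$ by (\ref{small}) and
the refined B\'ezout theorem \cite[\S12.3]{F}. So $Y$ is smooth along $S$,
and $G_1,G_2$ are local parameters there \cite[(7.2)]{F}. In particular, no
nonzero element of $J$ vanishes to order two along $S$.

Fix such a pair, and let $W\subset X$ be the divisor of $G_1$. For $G\in J$
let $\rho(G)\in L$ be the value at $S$ of the function $G/G_2$ on $W$.
Define $\rho'$ in the same way with $G_1$ and $G_2$ exchanged. Then
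$(\rho,\rho')$ is injective. By symmetry, it suffices to show that
$\dim\rho(J)\le2\alpha m$.

Put $k=\lceil\sqrt m\,\rceil$ and $j=m-1-k$. By Lemma~\ref{surface}(b), the
forms of degree $j$ span a subspace of ${\rm H}^0(\OO_W(j))$ of codimension
at most $\alpha j+h^1(\OO_X(j-T))\le\alpha(j+1)$. For $f\in V^k$, the linear
form $f\lambda:x\mapsto\lambda(fx)$ vanishes on $V^j$. Let $A$ be the space
of those $f\in V^k$ for which it vanishes on the whole image of
${\rm H}^0(\OO_W(j))$ in $L$. Since $k<t_2$, we have $H(k)=H_Y(k)$, and
Lemma~\ref{surface}(a) gives
\[
\dim A\ \ge\ \delta\tbinom{k+1}2+k+1-\alpha m\ >\ 0 .
\]

By Serre duality on the Cohen-Macaulay curve $W$, for each $f\in A$ the
form $f\lambda$ is the residue along $S$ of a section $\eta_f$ of
$\omega_W(-j)(S)$. For $G\in J$, the product $G\eta_f$ is a section of
$\omega_W(T-j)$. Its value at $S$ is $f\rho(G)$ times a fixed generator of
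the fibre. As $j-2T\ge-k-1$, Lemma~\ref{surface} and (\ref{small}) give
\begin{align*}
\dim A\rho(J)&\le h^1(\OO_W(j-T))\le h^1(\OO_X(j-T))+h^2(\OO_X(j-2T))\\
&\le\delta\tbinom{k+1}2+(k+2)\alpha\ <\ d .
\end{align*}
So the stabilizer of $A\rho(J)$ is $F$, and (\ref{kneser}) gives
$\dim\rho(J)\le(k+2)\alpha+\alpha m-k\le2\alpha m$. This proves (\ref{J}).

\medskip

Finally, (\ref{J}) implies $H(i)\ge H_Y(i)-4\alpha m$ for all $i\le T$. By
(\ref{dual}) and Lemma~\ref{surface}(a),
\[
d\ \ge\ H(T)+H(m-1-T)\ \ge\ \varphi(m)+\alpha\tbinom T2-8\alpha m
\ \ge\ \varphi(m),
\]
which is a contradiction.
\end{proof}

For $s\ge N$ put $a=\lceil(s-1)/(N-1)\rceil$ and $d_0(s)=a(a-1)(N-1)+2a$.
Directly from the definition,
\begin{equation}\label{formula}
\varphi(s,m)=d_0(s)+(m+1-2a)s\qquad\text{for } m\ge2a-1 .
\end{equation}
For large $s$, the number $d_0(s)$ is about $s^2/(N-1)$. For $N=2$ it is
Halphen's threshold $s(s-1)$.

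\begin{cor}\label{cor}
Let $S\subset\PP^N$ be a generic hyperplane section of a nondegenerate
integral curve of degree $d$, and let $m=i(S)$.
\begin{itemize}
\item[(a)] If $s(S)\ge s$, $d\ge d_0(s)$ and $m\ge10^6$, then
$m\le2a-1+(d-d_0(s))/s$.
\item[(b)] If $m=\lceil(d-1)/N\rceil$ and $d>10^6N$, then $S$ lies on an
integral curve of degree at most $N+(N-1)/(m-3)$.
\item[(c)] If $m=\lceil(d-1)/N\rceil$ and $d\ge N^2+2N+2$, then $S$ lies on
a rational normal curve.
\end{itemize}
\end{cor}

\begin{proof}
Part (a) is clear for $m\le2a-1$, and otherwise follows from
Theorem~\ref{main} and (\ref{formula}). For (b), compare $d\le mN+1$ with
\[
\varphi(N+\alpha,m)=(m-1)N+2+(m-3)\alpha\qquad(0\le\alpha\le N-1).
\]

Part (c) is \cite[Theorem 2.3]{BM} when $N\ge4$. Let $N\le3$. The hypotheses
give $m\ge N+3$ and $d<(m-1)(N+1)=\varphi(N+1,m)$. By Lemma~\ref{curve} it
suffices to show that $t_1>T$. For $N=2$ this follows from
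Lemma~\ref{separator}(a). For $N=3$, if $H(2)\ge9$, then (\ref{kneser})
gives $H(j)\ge4j$ for $j<m$, and (\ref{dual}) gives $d\ge4(m-1)$, which is
false. So $S$ lies on two independent quadrics over $F$. They have no common
factor, because the closed point $S$ lies on no plane. Thus $t_2\le2$, and
Lemma~\ref{separator}(a) gives $t_1\ge m-1>T$.
\end{proof}

The bound is attained by curves on cones over Castelnuovo curves.

\begin{prop}\label{sharp}
Let $m\ge3$ and $N\le s\le\lfloor m/2\rfloor(N-1)+1$. Over any algebraically
closed field there is an arithmetically Cohen-Macaulay nondegenerate
integral curve $C\subset\PP^{N+1}$, lying on a surface of degree $s$, with
$i(S)=m$, $s(S)=s$ and $d=\varphi(s,m)$.
\end{prop}

\begin{proof}
For $N=2$ take a smooth complete intersection of type $(s,m+2-s)$.

For $N\ge3$ write $s=a(N-1)+b$ with $3-N\le b\le1$. Then $1\le a\le T$, and
$a=1$ only for $s=N$. Let $\Sigma\subset\PP^N$ be the rational normal
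surface scroll of type $(e_1,e_2)$, where $e_1=\lfloor(N-1)/2\rfloor$ and
$e_2=\lceil(N-1)/2\rceil$. Let $h$ be its hyperplane class and $f$ the class
of a ruling. As $ae_1+b>0$, the class $ah+bf$ is very ample. A smooth member
$D$ is a projectively normal Castelnuovo curve of degree $s$. By adjunction,
\[
{\cal L}:=\omega_D^{-1}(m-1)=\OO_D\bigl((m+1-a)h-(b+N-3)f\bigr).
\]
Its degree is $d=(m+1-a)s-a(b+N-3)$, which equals $\varphi(s,m)$ by
(\ref{formula}). Since $m\ge2a$, we have $d>as+a$. The bundle
${\cal L}(-1)$ is globally generated, because $m-a\ge2$ and
$b+N-3\le2e_1$.

Take nonzero sections $\sigma$ of ${\cal L}(-1)$ and $\tau$ of $\cal L$
with no common zero. Then $(\sigma x_0:\dots:\sigma x_N:\tau)$ maps $D$
birationally onto a nondegenerate curve $C$ of degree $d$ on the cone over
$D$. Let $R_D$ be the coordinate ring of $D$, and let
$\mathfrak b\subset R_D$ be the ideal of the divisor of $\sigma$. The ideal
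of $C$ in $R_D[x]$ is $(x-\tau/\sigma)\mathfrak b[x]$. It has depth $3$, so
$C$ is arithmetically Cohen-Macaulay.

Projection from the vertex identifies $S$ with a divisor in $|{\cal L}|$.
So ${\rm H}^1({\cal I}_S(j))$ is the kernel of
${\rm H}^1(\omega_D(j-m+1))\to{\rm H}^1(\OO_D(j))$. This is nonzero for
$j=m-1$ and zero for $j=m$. Hence $i(S)=m$.

Suppose that an integral curve $D'$ of degree $s'<s$ contains $S$. Then
$a\ge2$ and $d>2s'$. Since $\Sigma$ is cut out by quadrics,
$D'\subset\Sigma$. Put $a'=D'\cdot f$. Intersecting $D'$ with the directrix
$h-e_2f$, we get $e_2a'\le s'\le a(N-1)$, so $a'\le2a$. Then
$D\cdot D'=as'+ba'\le as+a<d$, which is impossible.
\end{proof}

\section{An Application to the Castelnuovo-Mumford Regularity of Varieties}

Let $X$ be a nondegenerate projective variety over $K$ of dimension
$n\ge1$ and codimension $N\ge2$. We call $X$ ACM, or Buchsbaum, if its
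homogeneous coordinate ring is Cohen-Macaulay, or Buchsbaum. Let $s(X)$ be
the least degree of a variety of dimension $n+1$ containing $X$.

A Buchsbaum variety satisfies $\reg(X)\le\lceil(\deg(X)-1)/N\rceil+1$, see
\cite{SV}. In large degree, the extremal and the next extremal cases lead to
divisors on varieties of minimal degree and on del Pezzo varieties
\cite{TV,N,M2}. Theorem~\ref{main} allows us to treat ambient varieties of
any degree.

\begin{thm}\label{varieties}
Assume that $m=\reg(X)-1\ge10^6$.
\begin{itemize}
\item[(a)] If $X$ is ACM, then $\deg(X)\ge\varphi(s(X),m)$. For all $n$, $N$
and $m$, equality occurs for every value
$N\le s(X)\le\lfloor m/2\rfloor(N-1)+1$.
\item[(b)] If $X$ is Buchsbaum, then
$\deg(X)\ge\min\{\varphi(s(X),m),\ \varphi(m-2)\}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\Lambda$ be a generic linear space of codimension $n$. Then
$S=X\cap\Lambda$ is a generic hyperplane section of a nondegenerate integral
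curve. The regularity of a Buchsbaum variety is unchanged by generic linear
sections \cite{SV}, so $i(S)=m$.

Let $A_t$ be the intersection of the hypersurfaces of degree $t$ containing
$X$. The module $I_S/(I_X+I_\Lambda)$ is zero if $X$ is ACM, and it is
killed by all linear forms if $X$ is Buchsbaum. Hence, as sets,
$A_T\cap\Lambda=B_T$ in case (a), and
$B_T\subset A_T\cap\Lambda\subset B_{T-1}$ in case (b).

We may assume that $\deg(X)<\varphi(m)$ in (a), and that
$\deg(X)<\varphi(m-2)$ in (b). Let $D\subset B_T$ be the curve given by
Theorem~\ref{main}. In case (b), Lemma~\ref{curve} with $\mu=m-2$ gives
$b(T-1)=1$. So in both cases $D$ is a component of $A_T\cap\Lambda$. By
Bertini's theorem, $D=Y\cap\Lambda$ for a component $Y$ of $A_T$ of
dimension $n+1$ and degree $\deg D$. As $Y$ contains the generic section
$S$, it contains $X$. Thus $s(X)\le\deg D$, and
$\deg(X)\ge\varphi(s(X),m)$.

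Equality in (a) holds for cones over the curves of
Proposition~\ref{sharp}.
\end{proof}

\end{document}
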